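\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}

\title{The dimension-free laws of convexification\\ by Minkowski summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minkowski averages $A(k)=\frac1k(A+\cdots+A)$ of a compact set $A\subset\R^n$ converge to its convex hull. We determine all the ways in which this convergence can begin when the dimension is unrestricted. For any finite collection of sums of finitely many sets, with repetitions allowed, we describe the closure of the joint range of three quantities: the Hausdorff distance $d$ to the convex hull, Starr's inner radius $v$, and the volume of the corresponding average. The closure is cut out by five elementary families of inequalities. Three are known. The other two are an overlapping form of Cassels' subadditivity of $v^2$ and a corrected form of the Dyn--Farkhi conjecture. It follows that convergence in the Shapley--Folkman--Starr theorem is not monotone for Starr's own measure: the supremum of $v(A(k+1))/v(A(k))$ is $\sqrt2\,k/(k+1)$, which exceeds $1$ exactly when $k\ge3$. We also determine the range of Schneider's non-convexity index, both along Minkowski averages and over the subset sums of any number of sets.
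\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Adding sets to each other tends to fill in their holes. For a compact set $A\subset\R^n$, let
\[
A(k)=\Big\{\frac{a_1+\cdots+a_k}{k}:\ a_1,\dots,a_k\in A\Big\}.
\]
A theorem of Shapley, Folkman and Starr \cite{Sta69}, found independently by Emerson and Greenleaf \cite{EG69}, says that $A(k)$ tends to $\conv(A)$. Entropy is monotone along the central limit theorem \cite{ABBN04}, and by analogy Bobkov, Madiman and Wang \cite{BMW11} conjectured that the volume of $A(k)$ never decreases.

Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ18} raised the broader question of how $A(k)$, and more generally a sum of different sets, approaches convexity. They examined four measures of non-convexity: the volume deficit $\Delta$, Schneider's index $c$, the effective standard deviation $v$ (which equals Starr's inner radius), and the Hausdorff distance $d$ to the convex hull. They disproved the volume conjecture for $n\ge12$, showed that $k\,c(A(k))$ is non-increasing, and showed that $d(A(k))$ and $v(A(k))$ are non-increasing from $k=n$ on. Monotonicity of the last two sequences for smaller $k$ was left open. They also disproved, for $n\ge3$, the conjecture $d^2(A+B)\le d^2(A)+d^2(B)$ of Dyn and Farkhi \cite{DF04}.

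Several individual inequalities have been settled since. Volume monotonicity holds for star-shaped sets in dimensions $2$ and $3$, and eventually in every dimension \cite{FLZ22}. The Dyn--Farkhi conjecture is true in the plane \cite{Mey25}, and false for $n\ge3$ even when $A=B$ \cite{vH26}. Analogues for $L_p$-sums are developed in \cite{FMMSZ26}. A complete answer, however, should say which values can occur together. This point of view was taken by Barthe and Madiman \cite{BM24} for volume and by Meyer \cite{Mey24} for Schneider's index. They determined the respective regions for two sets, in the second case on the real line.

We give such an answer for any number of sets and summands, when the dimension is free. A \emph{family} is a tuple $\bA=(A_1,\dots,A_r)$ of nonempty compact subsets of some $\R^n$. For $m\in\Z_{\ge0}^r$ put $|m|=\sum_i m_i$, and let $\bA[m]$ be the Minkowski sum in which $A_i$ appears $m_i$ times, with $\bA[0]=\{0\}$. For $m\neq0$ the average is $\bA(m)=\frac1{|m|}\bA[m]$. Fix $r$ and $N$, and let
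\[
\M=\{m\in\Z_{\ge0}^r:\ 1\le|m|\le N\}.
\]
The \emph{profile} of $\bA$ is the triple of functions on $\M$ given by
\[
D(m)=d(\bA[m]),\qquad V(m)=v(\bA[m]),\qquad W(m)=\vol_n(\bA(m)).
\]
We say that $a,b\in\M$ \emph{cover} $m\in\M$ if $a\le m$, $b\le m$ and $m\le a+b$, coordinatewise.

\begin{thm}\label{thm:main}
A triple of functions $D,V,W:\M\to[0,\infty)$ is a limit of profiles of families, of arbitrary dimensions, if and only if
\begin{align}
D(m)&\le V(m) &&\text{for all } m\in\M,\label{eq:DV}\\
D(m)&\le D(a)+D(b) &&\text{if $a,b$ cover $m$},\label{eq:DD}\\
V(m)^2&\le V(a)^2+V(b)^2 &&\text{if $a,b$ cover $m$},\label{eq:VV}\\
D(m)^2&\le D(a)^2+V(b)^2 &&\text{if $a,b$ cover $m$},\label{eq:mixed}\\
W(a+b)^{|a|+|b|}&\ge W(a)^{|a|}\,W(b)^{|b|} &&\text{if $a,b,a+b\in\M$}.\label{eq:BM}
\end{align}
Moreover, for any $H>0$ with $H\ge\max W$, the approximating families can be chosen so that $\vol_n(\conv(\bA(m)))\to H$ for every $m\in\M$.
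\end{thm}

Thus every non-strict inequality between continuous functions of these quantities that is valid in all dimensions follows from \eqref{eq:DV}--\eqref{eq:BM}. For a single set, the last sentence of the theorem also determines the possible volume deficits. Inequality \eqref{eq:DV} is classical \cite{Cas75}, \eqref{eq:DD} is \cite[Theorem 7.2]{FMMZ18}, and \eqref{eq:BM} is the multiplicative Brunn--Minkowski inequality. The case $m=a+b$ of \eqref{eq:VV} is due to Cassels \cite{Cas75}. We have not found the general case of \eqref{eq:VV}, or \eqref{eq:mixed}, in the literature. Their proofs are short, and the substance of the theorem is that the list is complete.

The remaining monotonicity questions of \cite{FMMZ18} in unrestricted dimension are answered by substitution.

\begin{cor}\label{cor:mono}
\begin{enumerate}
\item For $1\le k<l$,
\[
\sup\frac{v(A(l))}{v(A(k))}=\frac kl\sqrt{\lceil l/k\rceil},
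\qquad
\sup\frac{d(A(l))}{d(A(k))}=\frac kl\lceil l/k\rceil,
\]
where the suprema are over compact sets of all dimensions for which $A(k)$ is not convex. In particular, $v(A(k+1))>v(A(k))$ is possible if and only if $k\ge3$.
\item For every $k\ge3$ and $\eps>0$, there is a compact set $A$ whose convex hull has volume $1$, such that $A(k)$ has volume more than $1-\eps$, $A(k+1)$ has volume less than $\eps$, and both $d$ and $v$ are larger for $A(k+1)$ than for $A(k)$.
\item If $n\le3$, then $v(A(k))$ is non-increasing for every compact $A\subset\R^n$.
\end{enumerate}
\end{cor}

Schneider's index is therefore the only one of the four measures that is always monotone. Its range is as follows. We write $[r]=\{1,\dots,r\}$.

\begin{thm}\label{thm:c}
\begin{enumerate}
\item A nonnegative function $f$ on the nonempty subsets of $[r]$ has the form $f(I)=c(\sum_{i\in I}A_i)$ for some family, in some dimension, if and only if $f(I\cup J)\le\max\{f(I),f(J)\}$ for all $I,J$.
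\item A nonnegative sequence $(\gamma_k)_{k\le N}$ is a limit of sequences $(k\,c(A(k)))_{k\le N}$, with $A$ of arbitrary dimension, if and only if $0\le\gamma_k-\gamma_{k+1}\le1$ for all $k<N$.
\end{enumerate}
\end{thm}

Our examples live in very high dimension. We do not settle the volume conjecture of \cite{BMW11} in dimensions $2$ to $11$.

Section~\ref{sec:meas} proves the necessity of \eqref{eq:DV}--\eqref{eq:BM} and provides ways of combining families. Section~\ref{sec:vol} realizes the volumes, and Section~\ref{sec:c} proves Theorem~\ref{thm:c}. Section~\ref{sec:v} contains the main construction, which concerns $v$. Section~\ref{sec:d} treats $d$ and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:mono}. Section~\ref{sec:disc} lists what remains undetermined.

\section{Measures of non-convexity}
\label{sec:meas}

\subsection{Definitions and elementary facts}

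All sets are nonempty and compact, and all random vectors are finitely supported. For $S\subset\R^n$, define
\begin{align*}
d(S)&=\sup_{x\in\conv(S)}\dist(x,S),\\
v^2(S)&=\sup_{x\in\conv(S)}\inf\{\E|X-x|^2:\ X\in S,\ \E X=x\},\\
c(S)&=\min\{t\ge0:\ S+t\,\conv(S)\text{ is convex}\},\\
\Delta(S)&=\vol_n(\conv(S))-\vol_n(S).
\end{align*}
Wegmann \cite{Weg80} proved that $v$ is Starr's inner radius, and Schneider \cite{Sch75} proved that $c(S)\le n$. We identify any finite-dimensional inner product space with $\R^n$ by an isometry.

The following facts are immediate and will be used without comment. We have $d\le v$ and $\conv(S+S')=\conv(S)+\conv(S')$. Neither $d$ nor $v$ increases if we add a convex summand, or if we enlarge a set within its convex hull. Under Cartesian products, $d^2$ and $v^2$ add, while $c(S\times S')=\max\{c(S),c(S')\}$.

Let $T\subset\R^M$ be the simplex whose vertex set $T_0$ is the standard basis. For $t\ge M$, every point of $(1+t)T$ has a coordinate at least $1$. Hence
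\begin{equation}\label{eq:simplex}
T_0+tT=(1+t)T\qquad(t\ge M).
\end{equation}

We call the elements of $[r]$ \emph{colors}. For each $b\in\M$, the pairs $(b,s)$ with $1\le s\le|b|$ are the \emph{slots} of $b$. We color them once and for all so that exactly $b_i$ of them have color $i$.

\subsection{Inequalities for overlapping sums}

The next proof combines the two-step argument of \cite[Theorem 7.2]{FMMZ18} with Cassels' use of variance.

\begin{prop}\label{prop:overlap}
For compact sets $A,B,C\subset\R^n$,
\begin{align*}
v^2(A+B+C)&\le v^2(A+B)+v^2(B+C),\\
d^2(A+B+C)&\le d^2(A+B)+v^2(B+C).
\end{align*}
\end{prop}

\begin{proof}
Let $\eps>0$ and $x=p+q$, with $p\in\conv(A+B)$ and $q\in\conv(C)$. For $a\in A$ and $b\in B$, the point $b+q$ lies in $\conv(B+C)$. So there is a random vector $Y_{a,b}\in a+B+C$ with mean $a+b+q$ and variance at most $v^2(B+C)+\eps$. It satisfies
\[
\E|Y_{a,b}-x|^2\le|a+b-p|^2+v^2(B+C)+\eps .
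\]
Taking $a+b$ nearest to $p$ gives the second inequality. For the first, choose $(a,b)$ at random with $\E(a+b)=p$ and $\E|a+b-p|^2\le v^2(A+B)+\eps$. The resulting mixture of the $Y_{a,b}$ has mean $x$.
\end{proof}

If $a,b$ cover $m$, take $A=\bA[m-b]$, $B=\bA[a+b-m]$ and $C=\bA[m-a]$. Proposition~\ref{prop:overlap} gives \eqref{eq:VV} and \eqref{eq:mixed}. The inequality $d(A+B+C)\le d(A+B)+d(B+C)$ of \cite[Theorem 7.2]{FMMZ18} gives \eqref{eq:DD}. Since \eqref{eq:DV}--\eqref{eq:BM} are closed conditions, the necessity part of Theorem~\ref{thm:main} follows.

We need these inequalities in iterated form. Fix $m\in\M$, and let $f$ be a nonnegative function on $\{b\in\M:b\le m\}$. For $0\le a\le m$, put
\begin{equation}\label{eq:star}
f^*(a)=\min\Big\{\sum_j f(b^j):\ b^j\in\M,\ b^j\le m,\ \sum_j b^j\ge a\Big\}.
\end{equation}
The minimum is over finite lists, so $f^*(0)=0$.

\begin{lem}\label{lem:iterate}
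If $D,V$ satisfy \eqref{eq:DV}--\eqref{eq:mixed}, then for $0\le a\le m$,
\[
V(m)^2\le(V^2)^*(m),\qquad D(m)^2\le D^*(a)^2+(V^2)^*(m-a).
\]
\end{lem}

\begin{proof}
Take a list of elements $b^j\le m$ of $\M$ whose sum is at least $m$. Let $m^j$ be the coordinatewise minimum of $m$ and $b^1+\cdots+b^j$. Then $m^1=b^1$, the last $m^j$ is $m$, and $m^{j-1},b^j$ cover $m^j$. Repeated use of \eqref{eq:VV} gives the first claim. With \eqref{eq:DV}, this also gives the second claim for $a=0$. For $a\ne0$, take an optimal list for $D^*(a)$ followed by an optimal list for $(V^2)^*(m-a)$. Apply \eqref{eq:DD} along the first list and \eqref{eq:mixed} along the second.
\end{proof}

\subsection{Operations on families}

Making some directions much longer than others is a device already used in \cite[Theorem 7.3]{FMMZ18} and \cite{vH26}. We use it in the following form.

\begin{lem}\label{lem:stretch}
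Let $S$ be a compact subset of a product $E\times F$ of Euclidean spaces, and let $S^\lambda=\{(\lambda e,y):(e,y)\in S\}$ for $\lambda>0$. If the fibre $S_0=\{y:(e_0,y)\in S\}$ is nonempty, then
\[
\liminf_{\lambda\to\infty}d(S^\lambda)\ge d(S_0).
\]
If in addition $E=\R$ and $e_0$ is the smallest or largest first coordinate on $S$, then $v(S^\lambda)\ge v(S_0)$ for all $\lambda$.
\end{lem}

\begin{proof}
Choose $y_0\in\conv(S_0)$ with $\dist(y_0,S_0)=d(S_0)$. Let $(\lambda e_\lambda,y_\lambda)$ be a point of $S^\lambda$ nearest to $(\lambda e_0,y_0)\in\conv(S^\lambda)$. The distance is at most $d(S_0)$, so $e_\lambda\to e_0$. All limit points of $y_\lambda$ therefore lie in $S_0$, which proves the first claim. For the second, a random vector in $S^\lambda$ whose mean has first coordinate $\lambda e_0$ has that first coordinate almost surely.
\end{proof}

Call a compact convex set $P\ni0$ \emph{absorbing} for $\bA$ if $\bA[m]+tP$ is convex for all $m\in\M$ and $t\ge\frac12$. Since $c\le n$, a translate of $2n\sum_{m\in\M}\conv(\bA[m])$ is absorbing.

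\begin{lem}\label{lem:max}
Given families $\bA,\bB$ and $\eps>0$, there is a family $\bC$ such that for all $m\in\M$,
\begin{gather*}
v(\bC[m])=\max\{v(\bA[m]),v(\bB[m])\},\\
\big|d(\bC[m])-\max\{d(\bA[m]),d(\bB[m])\}\big|<\eps.
\end{gather*}
\end{lem}

\begin{proof}
Let $P$ and $P'$ be absorbing for $\bA$ and $\bB$. Put
\[
L=\conv\big((\{0\}\times\{0\}\times P')\cup(\{\lambda\}\times P\times\{0\})\big),
\qquad C_i=(\{0\}\times A_i\times B_i)+L.
\]
With $k=|m|$, we have
\[
\bC[m]=\bigcup_{0\le t\le k}\{\lambda t\}\times(\bA[m]+tP)\times(\bB[m]+(k-t)P').
\]
The same formula holds with $\bC[m],\bA[m],\bB[m]$ replaced by their convex hulls. So $d(\bC[m])$ and $v(\bC[m])$ are at most the suprema of their values on the slices. In each slice one of the last two factors is convex, which gives the upper bounds. Lemma~\ref{lem:stretch}, applied at $t=0$ and $t=k$, gives the lower bounds for large $\lambda$.
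\end{proof}

\begin{lem}\label{lem:cone}
Let $\bA$ be a family and $\eps>0$. For each of the following properties there is a family $\bA'$ that has it, and satisfies $v(\bA'[m])=v(\bA[m])$, for all $m\in\M$.
\begin{enumerate}
\item $d(\bA'[m])<\eps$.
\item $|d(\bA'[m])-d(\bA[m])|<\eps$, and the volumes of $\bA'(m)$ and of its convex hull are within $\eps$ of $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\ni0$ be compact and convex. Put $L=\conv(\{(0,0)\}\cup(\{\lambda\}\times P))$ and $A_i'=(\{0\}\times A_i)+L$. Adding $|m|L$ does not increase $d$ or $v$. By Lemma~\ref{lem:stretch}, $v$ is unchanged, and $d(\bA'[m])\to d(\bA[m])$ as $\lambda\to\infty$.

For the first property, take $P$ absorbing. A point of $\conv(\bA'[m])$ lands in $\bA'[m]$ when its first coordinate is raised to $\lambda|m|$. So it suffices to take $\lambda<\eps/N$.

For the second, let the sets $A_i\subset\R^n$ lie in the centered ball of radius $R_0$, and let $P$ be the centered ball of radius $R$. The two volumes, divided by the volume of $L$, lie between $1$ and $(n+1)\int_0^1(t+R_0/R)^n\,dt$. Choose $R$ large and then $\lambda$ large. Finally, take the Cartesian product of each $A_i'$ with an interval of length $1/\vol_{n+1}(L)$.
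\end{proof}

The last operation makes all sums that are not part of a given one convex, and keeps the non-convexity of the given sum. As in van Hintum's example \cite{vH26}, the point is that no vertex can be subtracted from the center of a simplex of high dimension.

\begin{lem}\label{lem:gate}
Let $m\in\M$ and $\eps>0$, and let $\bB$ be a family whose members all have the same convex hull $Q$. There is a family $\bA$ such that:
\begin{enumerate}
\item $d(\bA[a])\le d(\bB[a])$ and $v(\bA[a])\le v(\bB[a])$ for all $a\in\M$;
\item $\bA[a]$ is convex unless $a\le m$;
\item $d(\bA[m])\ge d(\bB[m])-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $M>|m|(|m|+1)$. Let $Z\subset T^r$ be the set of points with at least one of the $r$ components in $T_0$. Let $L_i\subset(\R^M)^r$ be the product of $\frac{M}{m_i+1}T$ in the $i$th component and $\{0\}$ in the others. Define
\[
A_i=\big((T^r\times B_i)\cup(Z\times Q)\big)+(L_i\times\{0\}).
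\]
With $P_a=|a|T^r+\sum_ia_iL_i$, we have
\[
P_a\times\bB[a]\subset\bA[a]\subset P_a\times|a|Q,
\]
which gives the first claim. If $a_i>m_i$ for some $i$, then $Z+a_iL_i=T^r+a_iL_i$ by \eqref{eq:simplex}. Using this identity $|a|$ times shows that $\bA[a]=P_a\times|a|Q$, which gives the second claim.

The coordinates of the barycenter of $P_m$ are $\frac{|m|}M+\frac{m_i}{m_i+1}<1$. All points of $T^r+L_i$ have nonnegative coordinates, and every point of $Z+L_i$ has a coordinate at least $1$. So the fibre of $\bA[m]$ over this barycenter is exactly $\bB[m]$. Now stretch $(\R^M)^r$ by a large factor. The proofs of the first two claims are unaffected, and Lemma~\ref{lem:stretch} gives the third.
\end{proof}

\section{The range of the volume}
\label{sec:vol}

In this section we show that \eqref{eq:BM} is the only constraint on volumes. The construction elaborates the counterexample of \cite[Section 3.2]{FMMZ18}, found with the help of F.~Nazarov, which is a union of convex sets in orthogonal subspaces.

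\begin{thm}\label{thm:vol}
Let $\rho:\M\to[0,1]$ satisfy \eqref{eq:BM} in place of $W$, and let $\eps>0$. There is a family $\bU$ whose members have a common convex hull $K$ of positive volume, such that
\[
\Big|\frac{\vol_n(\bU(m))}{\vol_n(K)}-\rho(m)\Big|<\eps\qquad(m\in\M).
\]
\end{thm}

\begin{proof}
Let $\Omega=[N+1]\times\prod_{b\in\M}\{1,\dots,|b|\}$. Write $\omega_b$ for the coordinate indexed by $b$, and $\E$ for the average over $\Omega$. Let $p$ be a large integer and $n=p|\Omega|$. For a function $\varphi\ge0$ on $\Omega$, define the box
\[
R(\varphi)=\prod_{\omega\in\Omega}[0,\varphi(\omega)]^p\subset\R^n,
\]
so that $R(\varphi)+R(\varphi')=R(\varphi+\varphi')$. For $x\in[0,\infty)^n$, let $\hat x(\omega)$ be the largest coordinate of $x$ in the block $\omega$, and put
\[
K=\{x\in[0,\infty)^n:\ \E\hat x\le1\}.
\]
If $x$ is uniform on $K$, then $\hat x$ has density proportional to $\prod_\omega\hat x(\omega)^{p-1}$ on the simplex $\{\hat x\ge0,\ \E\hat x\le1\}$. In other words, $(\hat x/|\Omega|,\,1-\E\hat x)$ has the Dirichlet law with parameters $(p,\dots,p,1)$. Hence
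\begin{equation}\label{eq:conc}
\hat x(\omega)\to1\quad\text{in probability as $p\to\infty$, for every $\omega$.}
\end{equation}

Put $\eta=1/(2N|\Omega|)$ and $\lambda_b=\rho(b)^{1/n}$. Let $U_i$ be the union of the following convex pieces, each labelled by a function of mean $1$:
\begin{itemize}
\item for each $\omega\in\Omega$, the box $R(\varphi)$, with label $\varphi=|\Omega|\,1_{\{\omega\}}$;
\item for each slot $(b,s)$ of color $i$, the set $\lambda_b\big((1-\eta)R(\varphi)+\eta K\big)$, with label $\varphi=|b|\,1_{\{\omega_b=s\}}$.
\end{itemize}
A piece with label $\varphi$ lies in $(1-\eta)R(\varphi)+\eta K\subset K$. The pieces of the first kind have convex hull $K$, so $\conv(U_i)=K$.

Let $k=|m|$. The set $\bU(m)$ is a union of averages of $k$ pieces, and the number of these averages does not depend on $p$. Consider one of them, and let $\bar\varphi$ be the average of its labels. Then $\E\bar\varphi=1$, and $k\bar\varphi$ is integer valued.

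If $\bar\varphi$ is not constant, then $\bar\varphi(\omega)\le1-\frac1N$ for some $\omega$. Every $x$ in this average has
\[
\hat x(\omega)\le1-\tfrac1N+\eta|\Omega|=1-\tfrac1{2N}.
\]
By \eqref{eq:conc}, the average has volume $o(\vol_n(K))$.

Suppose that $\bar\varphi\equiv1$. No piece of the first kind is used, because $|\Omega|>k$. A sum of functions of different coordinates is constant only if each of them is. So all slots of a given $b$ are used the same number $n_b$ of times, and counting colors gives $\sum_bn_bb=m$. The average is then $\lambda K_\eta$, where
\[
K_\eta=(1-\eta)R(1)+\eta K,\qquad \lambda=\sum_b\frac{n_b|b|}{k}\,\rho(b)^{1/n}.
\]
As $p\to\infty$, the power mean $\lambda^n$ tends to $\prod_{b:\,n_b>0}\rho(b)^{n_b|b|/k}$. By \eqref{eq:BM} this limit is at most $\rho(m)$. It equals $\rho(m)$ when each slot of $m$ is used once.

The sets $\lambda K_\eta$ are nested. Also $K_\eta\subset K$, and $K_\eta$ contains every $x\in K$ with $\hat x\ge1-\eta$, since $R(\hat x)=(1-\eta)R(1)+R(\hat x-1+\eta)$. By \eqref{eq:conc}, $\vol_n(K_\eta)/\vol_n(K)\to1$. Hence $\vol_n(\bU(m))/\vol_n(K)\to\rho(m)$.
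\end{proof}

\section{The range of Schneider's non-convexity index}
\label{sec:c}

In this section we prove Theorem~\ref{thm:c}. Write $A[k]$ for the sum of $k$ copies of $A$, and put $\gamma_k(A)=k\,c(A(k))$. This is the least $t\ge0$ for which $A[k]+t\,\conv(A)$ is convex.

\begin{lem}\label{lem:corner}
For every $\gamma>0$ there is a set $B$ with $\gamma_k(B)=\gamma$ for all $k\ge1$.
\end{lem}

\begin{proof}
Take an integer $q\ge\gamma$, and let
\[
Q=\Big\{u\in[0,\infty)^q:\ \sum_iu_i\le1\Big\},\qquad B=\{0\}\cup\Big\{u\in Q:\ \max_iu_i\ge\frac\gamma q\Big\}.
\]
Then $\conv(B)=Q$. Let $y\in(1+\gamma)Q$. If $y\notin\gamma Q$, then some $y_i$ exceeds $\gamma/q$. We can then choose $u\in B$ with $u\le y$ and $\sum_j u_j=\min\{1,\sum_j y_j\}$, so that $y-u\in\gamma Q$. Thus $B+\gamma Q=(1+\gamma)Q$, and by induction $B[k]+\gamma Q=(k+\gamma)Q$.

If $0\le t<\gamma$, let $y=(\tau,\dots,\tau)$ with $t<q\tau<\min\{\gamma,k+t\}$. The only $u\in B$ with $u\le y$ is $0$. So $y$ lies in $(k+t)Q$ but not in $B[k]+tQ$.
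\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
1. Necessity is the inequality $c(A+B+C)\le\max\{c(A+B),c(B+C)\}$ of \cite[Theorem 5.1]{FMMZ18}. Conversely, let $f$ satisfy the condition, and let $f(I)=\gamma>0$. The sets $J\subset I$ with $f(J)<\gamma$ cannot cover $I$. So there is $i\in I$ such that $f(J)\ge\gamma$ whenever $i\in J\subset I$. With $B$ and $Q$ as in Lemma~\ref{lem:corner}, put $A_i=B$, put $A_j=\{0\}$ for $j\in I\setminus\{i\}$, and put $A_j=\gamma Q$ for $j\notin I$. Then $c(\sum_{j\in J}A_j)$ equals $\gamma$ if $i\in J\subset I$, and equals $0$ otherwise. This function is at most $f$ and agrees with $f$ at $I$. The Cartesian product of these families over all such $I$ realizes $f$. If $f=0$, take points.

2. The inequality $\gamma_{k+1}(A)\le\gamma_k(A)$ is \cite[Theorem 5.3]{FMMZ18}. The set $A[k]+(t+1)\conv(A)$ contains $A[k+1]+t\,\conv(A)$ and has the same convex hull. Hence $\gamma_k(A)\le\gamma_{k+1}(A)+1$.

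Conversely, let $(\gamma_j)$ satisfy the conditions, and fix $k$ with $\gamma=\gamma_k>0$. With $B$ and $Q$ as above and $\mu=M/(k+\gamma)$, put
\[
A=\big((T\times B)\cup(T_0\times Q)\big)+(\mu T\times\{0\}),
\]
so that $\conv(A)=(1+\mu)T\times Q$. Let $t\ge0$. Using only $T\times B$, we see that $A[j]+t\,\conv(A)$ is convex if $t\ge\gamma$. Using only $T_0\times Q$ and \eqref{eq:simplex}, we see that it is convex if $j+t\ge k+\gamma$. Therefore
\[
\gamma_j(A)\le\min\{\gamma,(k+\gamma-j)_+\}\le\gamma_j\qquad(j\le N).
\]
Now fix $t<\gamma$. For large $M$, the barycenter of $(1+\mu)(k+t)T$ has all coordinates less than $1$. The fibre of $A[k]+t\,\conv(A)$ over it is then $B[k]+tQ$, which is not convex. So $\gamma_k(A)\to\gamma_k$ as $M\to\infty$. The Cartesian product of these sets over $k$ approximates the whole sequence.
\end{proof}

\section{The range of the effective standard deviation $v$}
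\label{sec:v}

In this section we fix $m\in\M$, put $k=|m|$, and construct sets for which the covering bound \eqref{eq:star} is attained.

The idea is to let a summand occupy a slot once a certain linear functional exceeds a threshold. The norm will charge $f(b)$ for raising all the slots of $b$ together, and essentially no less for raising only some of them. The difficulty lies in the upper bound. A random vector whose mean lies on a face of the convex hull must stay on that face, so a badly placed mean can block all these moves. We therefore make many independent copies of the slots on one product space. No bounded density can be badly placed for all the copies, and densities that are far from bounded are simply included in the sets.

\begin{thm}\label{thm:v}
Let $f$ be a nonnegative function on $\{b\in\M:b\le m\}$, and let $\eps>0$. There are a family $\bB$, whose members have a common convex hull $Q$, and a point $x\in kQ$, such that
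\begin{align}
v^2(\bB[b])&\le f(b)+\eps &&(0\ne b\le m),\label{eq:v-up}\\
\dist^2\big(x,\ \bB[a]+(k-|a|)Q\big)&\ge f^*(a)-\eps &&(0\le a\le m).\label{eq:v-low}
\end{align}
\end{thm}

\begin{proof}
We choose $\delta\in(0,1)$ small and then an integer $L$ large. Put $F=\max f$.

\medskip\noindent
\emph{1) The sets.}
Let $\Gamma$ be the set of slots $(b,s)$ with $0\ne b\le m$. Let $\Lambda=\Gamma\times[L]$, and put
\[
\sigma=|\Lambda|=|\Gamma|L,\qquad \theta=L^{-3/4},\qquad G=64k^2\sigma.
\]
A \emph{letter} $(b,s,\ell)\in\Lambda$ has the color of its slot. The \emph{cluster} $(b,\ell)$ consists of the $|b|$ letters $(b,s,\ell)$.

Let $\Omega=\Lambda^G$ with the uniform probability measure. Write $\E$ for expectation and $\E_g$ for conditional expectation given the coordinate $\omega_g$. For a function $u$ on $\Omega$, the functions $\E_gu-\E u$ are its projections on mutually orthogonal subspaces. Hence
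\begin{equation}\label{eq:bessel}
\sum_{g=1}^G\E(\E_gu-\E u)^2\le\E u^2 .
\end{equation}
Define the marginals $u_g\in\R^\Lambda$ by
\[
u_g(\alpha)=\E\big[u\,1_{\{\omega_g=\alpha\}}\big]=\sigma^{-1}(\E_gu)(\alpha).
\]

Let $Q=\{\varphi\in\R^\Omega:\varphi\ge0,\ \E\varphi=1\}$. Call $\varphi\in Q$ \emph{concentrated} if $\E(\varphi-2k)_+\ge\frac12$. Let $B_i$ consist of the concentrated functions, together with those $\varphi\in Q$ for which $\varphi_g(\alpha)\ge\theta$ for some $g$ and some letter $\alpha$ of color $i$. This set is compact. Since $|\Omega|\ge4k$, the vertices of the simplex $Q$ are concentrated, so $\conv(B_i)=Q$. Let $x$ be the constant function $k$.

\medskip\noindent
\emph{2) The Euclidean structure.}
For $z\in\R^\Lambda$, let $h_{b,\ell}$ be the mean of $z$ over the cluster $(b,\ell)$, and put
\[
q(z)=\sum_{b,\ell}f(b)\Big(h_{b,\ell}^2+\frac1\delta\sum_s(z_{b,s,\ell}-h_{b,\ell})^2\Big).
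\]
Using $(h+e)^2\le(1+\delta)(h^2+e^2/\delta)$ for the lower bound, we get
\begin{equation}\label{eq:q}
\frac1{1+\delta}\sum_{b,\ell}f(b)\max_sz_{b,s,\ell}^2\ \le\ q(z)\ \le\ \frac F\delta\sum_{\alpha\in\Lambda}z_\alpha^2 .
\end{equation}
We give $\R^\Omega$ the Euclidean norm defined by
\[
\|\theta u\|^2=\sum_{g=1}^Gq(u_g)+\frac\delta\sigma\,\E u^2 .
\]

\medskip\noindent
\emph{3) The lower bound.}
Let $y$ be a sum of $k$ functions in $Q$, among which $a_i$ are designated as elements of $B_i$ for each $i$. Put $u=y-x$.

If one of the summands is concentrated, then $\E|u|\ge\frac12$, because the others are nonnegative. Then
\[
\|u\|^2\ge\frac{\delta}{4\sigma\theta^2}=\frac{\delta\sqrt L}{4|\Gamma|},
\]
which exceeds $f^*(a)$ for large $L$.

Otherwise, assign to each designated summand $\varphi\in B_i$ one pair $(g,\alpha)$ such that $\alpha$ has color $i$ and $\varphi_g(\alpha)\ge\theta$. Let $n_{g,b,\ell}$ be the maximum over $s$ of the number of summands assigned to $(g,(b,s,\ell))$. A cluster $(b,\ell)$ has $b_i$ letters of color $i$. Hence $\sum n_{g,b,\ell}\,b\ge a$, and so
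\[
\sum_{g,b,\ell}n_{g,b,\ell}\,f(b)\ge f^*(a).
\]
For large $L$ we have $\theta\sigma=|\Gamma|L^{1/4}\ge k/\delta$. Whenever $n_{g,b,\ell}\ge1$, it follows that
\[
\max_su_g(b,s,\ell)\ge n_{g,b,\ell}\,\theta-\frac k\sigma\ge(1-\delta)\,n_{g,b,\ell}\,\theta.
\]
By \eqref{eq:q},
\[
\|u\|^2\ge\frac{(1-\delta)^2}{1+\delta}\sum_{g,b,\ell}n_{g,b,\ell}^2\,f(b)\ge\frac{(1-\delta)^2}{1+\delta}f^*(a).
\]
This proves \eqref{eq:v-low} for small $\delta$.

\medskip\noindent
\emph{4) A random decomposition.}
Fix $0\ne b\le m$ and put $j=|b|\le k$. A point of $\conv(\bB[b])$ has the form $j\varphi$ with $\varphi\in Q$. If $\varphi$ is concentrated, this point is already in $\bB[b]$. Otherwise $\psi=\min\{\varphi,2k\}$ satisfies $\E\psi\ge\frac12$. By \eqref{eq:bessel}, there is an index $g$ with
\[
\E(\E_g\psi-\E\psi)^2\le\frac{4k^2}G=\frac1{16\sigma}.
\]
Each value of $\omega_g$ has probability $1/\sigma$, so $\E_g\psi\ge\frac14$ everywhere. For each letter $\alpha$, the function $\chi_\alpha=\psi\,1_{\{\omega_g=\alpha\}}/\psi_g(\alpha)$ therefore belongs to $Q$ and satisfies
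\begin{equation}\label{eq:chi}
\chi_\alpha\le4\sigma\psi\,1_{\{\omega_g=\alpha\}}\le8k\sigma\,1_{\{\omega_g=\alpha\}}.
\end{equation}
For $s\in[j]$ and $\ell\in[L]$, define
\[
\varphi^{s,\ell}=\Big(\varphi-\frac\theta L\sum_{\ell'=1}^L\chi_{b,s,\ell'}\Big)+\theta\chi_{b,s,\ell}.
\]
By \eqref{eq:chi}, the subtracted term is at most $4|\Gamma|\theta\psi$, which is at most $\varphi$ for large $L$. So $\varphi^{s,\ell}\in Q$, and its $g$th marginal at the letter $(b,s,\ell)$ is at least $\theta$. Thus $\varphi^{s,\ell}\in B_i$, where $i$ is the color of $(b,s)$, and
\[
Y_\ell=\sum_{s=1}^j\varphi^{s,\ell}\in\bB[b],\qquad \frac1L\sum_{\ell=1}^LY_\ell=j\varphi .
\]

\medskip\noindent
\emph{5) Its variance.}
Up to a translation that does not depend on $\ell$, the point $Y_\ell$ equals $\theta u^\ell$, where $u^\ell=\sum_s(\chi_{b,s,\ell}-1)$. For $\ell$ uniform on $[L]$, the variance of $Y_\ell$ is therefore at most $\max_\ell\|\theta u^\ell\|^2$. Fix $\ell$ and write $u=u^\ell$. There are three terms to estimate.

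The marginal $u_g$ is the indicator of the cluster $(b,\ell)$ minus the constant $j/\sigma$. It is constant on each cluster, so
\[
q(u_g)\le f(b)+\frac{Fk^2}\sigma .
\]

For the other marginals, let $\tilde u$ be the average of $u$ over the coordinate $\omega_g$. By \eqref{eq:chi}, the average of each $\chi_\alpha$ over $\omega_g$ lies in $[0,8k]$, so $|\tilde u|\le8k^2$. Also $\E\tilde u=0$, and $\E_{g'}u=\E_{g'}\tilde u$ for $g'\ne g$. By \eqref{eq:q} and \eqref{eq:bessel},
\[
\sum_{g'\ne g}q(u_{g'})\le\frac F{\delta\sigma}\sum_{g'\ne g}\E(\E_{g'}\tilde u)^2\le\frac{64Fk^4}{\delta\sigma}.
\]

Finally, the $\chi_\alpha$ have disjoint supports, so $\E u^2\le\sum_s\E\chi_{b,s,\ell}^2\le8k^2\sigma$. Altogether,
\[
\|\theta u\|^2\le f(b)+8k^2\delta+\frac{65Fk^4}{\delta\sigma}.
\]
Neither this bound nor the conditions on $L$ depend on $\varphi$. This proves \eqref{eq:v-up} for small $\delta$ and large $L$.
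\end{proof}

\section{The range of the Hausdorff distance from the convex hull}
\label{sec:d}

\subsection{Errors that add linearly}

We keep $m$, $k$ and $\Gamma$ as in Section~\ref{sec:v}. The counterpart of Theorem~\ref{thm:v} for $d$ is easier, since no mean has to be preserved. Here the sets need not have $Q'$ as their convex hull.

\begin{prop}\label{prop:d}
Let $f$ be a nonnegative function on $\{b\in\M:b\le m\}$, and let $\eps>0$. There are a compact convex set $Q'\ni0$ and a family $\bB'$ of subsets of $Q'$ such that
\begin{align*}
\dist(y,\bB'[b])&\le f(b)+\eps &&(0\ne b\le m,\ y\in|b|Q'),\\
\dist\big(0,\ \bB'[a]+(k-|a|)Q'\big)&\ge f^*(a)-\eps &&(0\le a\le m).
\end{align*}
\end{prop}

\begin{proof}
Let $Q'=[0,1]^\Gamma$ and $0<\theta\le\frac12$. Let $B_i'$ consist of the points of $Q'$ that have some coordinate at least $\frac12$, or some coordinate of color $i$ at least $\theta$. For $u\in\R^\Gamma$, let $h_b$ be the mean of $u$ over the slots of $b$. Define a Euclidean norm by
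\[
\|\theta u\|^2=\Big(\sum_bf(b)h_b\Big)^2+R^2\sum_{b,s}(u_{b,s}-h_b)^2+\frac{\eps^2}k\sum_{b,s}u_{b,s}^2 .
\]

Let $y=|b|\bar y$ with $\bar y\in Q'$. If $\bar y$ has a coordinate at least $\frac12$, then $y\in\bB'[b]$. Otherwise $\sum_s(\bar y+\theta e_{b,s})\in\bB'[b]$, where the $e_{b,s}$ are the coordinate vectors. Its squared distance from $y$ is at most $f(b)^2+\eps^2$.

For the lower bound, let $u\in\bB'[a]+(k-|a|)Q'$, and assume as we may that $\|u\|\le f^*(a)$. For small $\theta$, the last term of the norm forces all coordinates of $u$ below $\frac12$. So each summand from $B_i'$ can be assigned a slot of color $i$ at which it is at least $\theta$. Let $n_b$ be the largest number of summands assigned to one slot of $b$. Then $\sum_bn_bb\ge a$. The middle term of the norm gives $|u_{b,s}-h_b|\le\theta f^*(a)/R$, so $h_b\ge\theta(n_b-f^*(a)/R)$. The first term now gives
\[
\|u\|\ge\sum_bn_bf(b)-\frac{f^*(a)}R\sum_bf(b)\ge f^*(a)-\eps
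\]
for large $R$.
\end{proof}

\subsection{The joint range}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was proved in Section~\ref{sec:meas}. Let $D,V,W$ satisfy \eqref{eq:DV}--\eqref{eq:BM}, and let $\eps>0$. Call a family $\bA$ \emph{admissible} if
\[
d(\bA[a])\le D(a)+\eps\quad\text{and}\quad v(\bA[a])\le V(a)+\eps\qquad\text{for all }a\in\M .
\]
Fix $m\in\M$, put $k=|m|$, and let $\eps'>0$ be small. Take $\bB,Q,x$ from Theorem~\ref{thm:v} with $f=V^2$, and $\bB',Q'$ from Proposition~\ref{prop:d} with $f=D$, both with error $\eps'$.

\medskip\noindent
\emph{1) An admissible family that nearly attains $V(m)$.}
By \eqref{eq:v-low} with $a=m$ and Lemma~\ref{lem:iterate}, $d^2(\bB[m])\ge V(m)^2-\eps'$. Apply Lemma~\ref{lem:gate} to $\bB$. If the errors are small enough, the resulting family has $v\le V+\eps$ on all of $\M$, and $v\ge d\ge V(m)-\eps$ at $m$. The first part of Lemma~\ref{lem:cone} makes it admissible without changing $v$.

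\medskip\noindent
\emph{2) An admissible family that nearly attains $D(m)$.}
Put
\[
C_i=(B_i'\times Q)\cup(Q'\times B_i).
\]
Each $C_i$ has convex hull $Q'\times Q$. For $0\ne b\le m$, the set $\bC[b]$ contains both $\bB'[b]\times|b|Q$ and $|b|Q'\times\bB[b]$. Hence
\[
d(\bC[b])\le D(b)+\eps',\qquad v^2(\bC[b])\le V(b)^2+\eps'.
\]
On the other hand,
\[
\bC[m]=\bigcup_{0\le a\le m}\big(\bB'[a]+(k-|a|)Q'\big)\times\big(\bB[m-a]+|a|Q\big).
\]
So the squared distance from $(0,x)\in\conv(\bC[m])$ to $\bC[m]$ is at least
\[
\min_{0\le a\le m}\Big\{(D^*(a)-\eps')_+^2+(V^2)^*(m-a)-\eps'\Big\}.
\]
By Lemma~\ref{lem:iterate}, the limit of this expression as $\eps'\to0$ is at least $D(m)^2$. Applying Lemma~\ref{lem:gate} to $\bC$ gives an admissible family with $d\ge D(m)-\eps$ at $m$.

\medskip\noindent
\emph{3) Assembly.}
Combine these $2|\M|$ families by repeated use of Lemma~\ref{lem:max}, and then apply the second part of Lemma~\ref{lem:cone}. We obtain a family $\bA$ whose values of $d$ and $v$ are within $2\eps$ of $D$ and $V$ on $\M$. Its averages and their convex hulls have volume within $\eps$ of $1$.

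Let $H>0$ satisfy $H\ge\max W$. Take $\bU$ and $K\subset\R^n$ from Theorem~\ref{thm:vol} with $\rho=W/H$. For $t>0$, let $I_t$ be an interval of length $H/(t^n\vol_n(K))$, and consider the sets
\[
A_i\times tU_i\times I_t .
\]
The volumes of their averages, and of the convex hulls of these averages, do not depend on $t$. They tend to $W(m)$ and $H$ respectively as $\eps\to0$. As $t\to0$, the values of $d$ and $v$ tend to those of $\bA$. This completes the proof.
\end{proof}

\subsection{Consequences for monotonicity}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
We take $r=1$, so that $d(A(j))=D(j)/j$ and $v(A(j))=V(j)/j$.

1. The upper bounds follow from Lemma~\ref{lem:iterate} with $m=l$ and the list of $\lceil l/k\rceil$ copies of $k$. The function $j\mapsto\lceil j/k\rceil$ is non-decreasing and subadditive. So Theorem~\ref{thm:main} applies with $N=l$, $W=0$ and either of the choices
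\[
D(j)=0,\quad V(j)=\sqrt{\lceil j/k\rceil}\qquad\text{or}\qquad D(j)=\lceil j/k\rceil,\quad V(j)=l .
\]
These give the two suprema. Finally, $\sqrt2\,k>k+1$ exactly when $k\ge3$.

2. Take $N=k+1$, $H=1$ and $D(j)=V(j)=\sqrt{\lceil j/k\rceil}$. Let $W(k)=1$ and $W(j)=0$ for $j\ne k$. Take a close enough approximation in Theorem~\ref{thm:main}, and rescale it so that its convex hull has volume exactly $1$.

3. By \eqref{eq:VV}, $v(A)\ge v(A(2))\ge v(A(3))$ in every dimension. For $k\ge n+1$, \cite[Theorem 6.2]{FMMZ18} gives $v(A(k))\le\frac{k-1}kv(A(k-1))$. When $n\le3$, these cover all $k$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The values $V^2=(1,1,2)$ show that
\[
2v^2(A+B+C)\le v^2(A+B)+v^2(A+C)+v^2(B+C)
\]
can fail, even for $A=B=C$. So Cassels' inequality has no fractional refinement of the kind that \cite{ABBN04} gives for the entropy power inequality.
\item Inequality \eqref{eq:DD} holds for the Hausdorff distance in every norm \cite[Theorem 7.2]{FMMZ18}. Taking $V$ to be a large constant in Theorem~\ref{thm:main} shows that every solution of \eqref{eq:DD} is already approximated in Euclidean spaces. Allowing other norms therefore does not enlarge the closed range of $d$.
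\end{enumerate}
\end{rem}

\section{Discussion}
\label{sec:disc}

We close with three matters that our results leave undetermined.
\begin{enumerate}
\item \emph{Fixed dimension.} The dimension in Theorem~\ref{thm:v} is very large, and we made no attempt to reduce it. By Corollary~\ref{cor:mono}, the least dimension in which $v(A(k))$ can increase is finite and at least $4$. We do not know its value.
\item \emph{Volume radii.} Theorem~\ref{thm:main} concerns the volumes themselves. The quantities $\vol_n^{1/n}$ also detect volumes that are exponentially small in $n$, and these disappear in our limits. Their range is a finer invariant, which we have not determined.
\item \emph{Schneider's index together with the other measures.} Theorems~\ref{thm:main} and~\ref{thm:c} cannot simply be combined. For instance, $d(A(k))$ and $v(A(k))$ are non-increasing once $k\ge c(A)$ \cite[Sections 6.2 and 7.3]{FMMZ18}. We have not described the joint range of all four measures.
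\end{enumerate}

\end{document}
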